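\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm,algorithmic}
\usepackage[numbers]{natbib}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue}

\newcommand{\INPUT}{\item[{\bf Input:}]}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{thmnonumber}{Theorem}

\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\O{\mathcal{O}}

\title{Learning Low Degree Hypergraphs: Simpler Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An edge-detecting query reveals whether a chosen set of vertices contains an edge of a hidden hypergraph. Balkanski, Hanguir, and Wang proved that a hypermatching on $n$ vertices can be learned with $\O(n\log^5 n)$ such queries in $\O(\log^3 n)$ rounds, or with $\O(n^3\log^3 n)$ queries in $\O(\log n)$ rounds. We give a simpler proof. Our algorithm first finds only the largest vertex of each edge, and afterwards recovers each edge once. It never guesses an edge size and never errs, and its analysis needs only binary search, symmetry, and Jensen's inequality. The same proof gives $\O(\log n)$ rounds with $\O(n^{1+\varepsilon})$ queries.

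We also reprove their non-adaptive bound of $\O((2n)^{\rho\Delta+1}\log^2 n)$ queries for hypergraphs of maximum degree $\Delta$ and edge size ratio $\rho$. Here one elementary inequality replaces the analysis of two mathematical programs.
\end{abstract}

\section{Introduction}

Suppose that certain unknown groups of chemicals react, and that an experiment shows only whether a mixture includes one of these groups. Identifying the groups is the problem of learning a hypergraph from edge-detecting queries. Experiments are both costly and slow, so one would like to run few of them, in few parallel batches.

For general hypergraphs, the number of queries must grow exponentially with the edge size \citep{AC06}. \citet{BHW22} showed that this obstacle disappears for hypermatchings, whose edges are pairwise disjoint. Their algorithm works through narrow ranges of edge sizes. For each range it tunes a sampling rate, and it tries to extract a whole edge from every sample that contains one. Much of the proof goes into keeping these extractions correct and affordable.

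\begin{center}
\emph{Can a hypermatching be learned just as efficiently\\ without keeping track of edge sizes?}
\end{center}

\paragraph{Our results.} It can, and this leads to a short proof of the main theorem of \citep{BHW22}, with both of its trade-offs and the same failure probability $\exp(-\Omega(\log^2 n))$.

\begin{thmnonumber}
With high probability, a hypermatching on $n$ vertices can be learned in $\O(\log^3 n)$ rounds with $\O(n\log^5 n)$ queries, and also in $\O(\log n)$ rounds with $\O(n^3\log^3 n)$ queries.
\end{thmnonumber}

These are the two extreme cases of Theorem~\ref{thm:matching}. An intermediate case gives $\O(\log n)$ rounds with $\O(n^{1+\varepsilon})$ queries for any fixed $\varepsilon>0$. By a separate argument, we also simplify the other algorithmic theorem of \citep{BHW22}. We do not revisit their lower bounds.

\begin{thmnonumber}
With high probability, a $\rho$-near-uniform hypergraph of maximum degree $\Delta\ge2$ can be learned non-adaptively with $\O((2n)^{\rho\Delta+1}\log^2 n)$ queries.
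\end{thmnonumber}

\paragraph{Technical overview.} Number the vertices, and call the largest vertex of an edge its \emph{leader}. When a set contains a single edge $e$, extracting $e$ takes $\O(|e|\log n)$ queries, whereas finding its leader takes one binary search. We therefore begin by collecting leaders only. In any ordering of the vertices, the shortest prefix that contains an edge contains exactly one. In each phase we draw many random orderings, find the leader of this edge in each, and delete the leaders found. Every edge of nearly minimum size is likely to come first in some ordering, so the minimum size grows geometrically. When no edge is left, putting back one leader restores exactly one edge, which ordinary group testing then finds.

This removes the three main parts of the original argument. Since isolation is automatic, there is no unique-edge covering family to construct and no sampling rate to tune. Since extraction is run only on sets known to contain one edge, it needs no size cap, rejection rule, or verification, and the loop invariants of \textsc{FindEdgeAdaptive} in \citep{BHW22} disappear. Finally, since each edge is extracted once, the total cost of extraction follows from $\sum_e|e|\le n$, without a concentration bound on the number of positive samples.

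For $\Delta\ge2$ we keep the algorithm of \citep{BHW22} and change its analysis. The cost of keeping an overlapping edge $f$ out of a sample that contains $e$ is charged to the vertices of $f\cap e$, and each vertex of $e$ is charged at most $\Delta-1$ times.

\paragraph{Related work.} Matchings in graphs can be learned in one round with $\O(n\log n)$ queries \citep{ABKRS04}. For hypermatchings, the only earlier proof we know of near-linear query complexity in polylogarithmically many rounds is that of \citep{BHW22}. We retain its measure of progress, the size of the smallest remaining edge.

The edges of a hypermatching are the circuits of a matroid, and several of our ingredients come from work on finding a matroid basis in parallel. \citet{KUW88} query prefixes and delete canonically chosen elements from many circuits at once. \citet{KPS25a} study the unique circuit in the first dependent prefix of a random ordering. In \citep{KPS25b}, the same authors find a basis of a graphic matroid in $\O(\log n)$ rounds by deletions that raise the girth, using a large polynomial number of queries. They also prove that $\Omega(\log n)$ rounds are needed with polynomially many queries. Their hard instances consist of disjoint cycles, so this lower bound applies to hypermatchings. Finding a basis first and then running binary searches against it is also the plan of the sequential algorithm of \citet{AR26} for matroid components. Lemma~\ref{lem:first} is an elementary analogue of the bounds for near-minimum cuts in \citep{KS96} and near-minimum circuits in \citep{CCZ26}. Lemma~\ref{lem:recover} is the standard splitting method of group testing \citep{DH00}, which also underlies \textsc{FindEdgeAdaptive}. Our contribution is to combine these ideas so that no edge is extracted until the end. All the facts we use are proved below.

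\section{Preliminaries}

A hypergraph $H$ is a family of nonempty subsets of $V=\{1,\dots,n\}$, called edges, where $n\ge2$. The query $Q(S)$ returns $1$ if some edge is a subset of $S$, and $0$ otherwise. We assume throughout that no edge contains another. This is necessary, and implicit in \citep{BHW22}, because the larger edge would have no effect on any answer. The queries of a \emph{round} may depend only on the answers from earlier rounds, and a \emph{non-adaptive} algorithm has one round.

We write $\Delta$ for the largest number of edges through a vertex, and $d$ for the largest edge size. A \emph{hypermatching} $M$ is a hypergraph with $\Delta\le1$. A hypergraph is \emph{$\rho$-near-uniform} if all its edge sizes lie in $[d/\rho,d]$. We use $\log$ for the binary logarithm and $\ln$ for the natural one.

\section{Learning Hypermatchings}

Fix a hypermatching $M$ and an integer $b$ with $2\le b\le n$, the branching factor of our searches. Let $k=\lceil\log_b n\rceil$, so that $n\le b^k$. If a set of at most $n$ items is repeatedly cut into at most $b$ parts, as evenly as possible, then only singletons remain after $k$ steps. The case to keep in mind is $b=2$.

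\paragraph{Two searches.} For a list $L$ of distinct vertices that contains an edge, let $\textsc{Prefix}(L)$ be the shortest prefix of $L$ that contains an edge.

\begin{lemma}\label{lem:prefix}
$\textsc{Prefix}(L)$ contains exactly one edge, and can be found with at most $bk$ queries in $k$ rounds.
\end{lemma}

\begin{proof}
By minimality, every edge in this prefix includes its last vertex, and that vertex lies in only one edge. To find the length of the prefix, start with the interval of candidates $\{1,\dots,|L|\}$. In each round, cut the interval evenly into at most $b$ intervals, query the longest prefix in each, and keep the first interval whose answer is $1$.
\end{proof}

We call this edge the \emph{first edge} of $L$. The second search, $\textsc{Recover}(S)$, is given by the next lemma.

\begin{lemma}\label{lem:recover}
If $S$ contains exactly one edge $e$, then $e$ can be found with at most $bk|e|$ queries in $k$ rounds.
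\end{lemma}

\begin{proof}
A block $X\subseteq S$ meets $e$ if and only if $Q(S\setminus X)=0$. Start with the single block $S$. In each round, cut every block evenly into at most $b$ blocks, test them, and keep those that meet $e$. The kept blocks are disjoint, so there are at most $|e|$ of them. After $k$ rounds they are the singletons of $e$.
\end{proof}

\paragraph{The first edge of a random ordering.} We need just one probability estimate.

\begin{lemma}\label{lem:first}
Suppose that $W\subseteq V$ contains $m\ge1$ edges, the smallest of which has size $s$. Then each edge $e\subseteq W$ is the first edge of a uniformly random ordering of $W$ with probability at least $m^{-|e|/s}$.
\end{lemma}

\begin{proof}
Order $W$ by independent arrival times, uniform in $[0,1]$. Call a set \emph{complete} once all its vertices have arrived. Let $\tau$ be the earliest time at which an edge other than $e$ is complete, with $\tau=1$ if $m=1$. The edges are disjoint, so $\tau$ is independent of the arrival times in $e$. Hence a fixed set $A\subseteq e$ is complete before $\tau$ with probability $\E[\tau^{|A|}]$.

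Fix a subset $A_f$ of size $s$ in each edge $f\subseteq W$. By symmetry, $A_e$ is the first of these $m$ sets to be complete with probability $1/m$, and in that case it is complete before $\tau$. Thus $\E[\tau^s]\ge1/m$. Since $|e|/s\ge1$, Jensen's inequality gives
\[
\P(e\text{ is first})=\E\big[\tau^{|e|}\big]\ge\big(\E[\tau^s]\big)^{|e|/s}\ge m^{-|e|/s}.\qedhere
\]
\end{proof}

\paragraph{The main algorithm.} Recall that the leader of an edge $e$ is $\max e$. A \emph{phase} is one pass through the while loop below.

\begin{algorithm}[H]
\caption{$\textsc{DeleteLeaders}(b)$, learns a hypermatching}
\begin{algorithmic}[1]
\INPUT{branching factor $b$}
\STATE{$W\leftarrow V$, \ $N\leftarrow\lceil bn\ln^2 n\rceil$}
\STATE{\textbf{while} $Q(W)=1$ \textbf{do}}
\STATE{\quad\textbf{for} $i=1,\dots,N$ \textbf{do} (independently, in parallel)}
\STATE{\quad\quad $P_i\leftarrow\textsc{Prefix}(W\text{ in uniformly random order})$}
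\STATE{\quad\quad $t_i\leftarrow$ last vertex of $\textsc{Prefix}(P_i\text{ in increasing order})$}
\STATE{\quad $W\leftarrow W\setminus\{t_1,\dots,t_N\}$}
\RETURN $\{\textsc{Recover}(W\cup\{t\}) : t\in V\setminus W\}$ (in parallel)
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:matching}
$\textsc{DeleteLeaders}(b)$ always returns $M$. With probability at least $1-n^{2-\ln n}$, it uses $\O(k^2\log n)$ rounds and $\O(b^2k^2n\log^3 n)$ queries. In particular, these bounds are
\begin{itemize}
\item $\O(\log^3 n)$ rounds and $\O(n\log^5 n)$ queries for $b=2$;
\item $\O(\log n)$ rounds and $\O(n^3\log^3 n)$ queries for $b=n$;
\item $\O(\log n)$ rounds and $\O(n^{1+\varepsilon})$ queries for $b=\lceil n^{\varepsilon/3}\rceil$, with $\varepsilon\in(0,1]$ fixed.
\end{itemize}
\end{theorem}

\begin{proof}
\emph{Correctness.} By Lemma~\ref{lem:prefix}, $P_i$ contains exactly one edge, so $t_i$ is the leader of that edge. Each phase therefore deletes at least one leader and nothing else. The loop ends after at most $n$ phases, when $V\setminus W$ is the set of all leaders. For each leader $t$, the only edge in $W\cup\{t\}$ is then the edge of $t$, and \textsc{Recover} returns it.

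\emph{Number of phases.} Condition on the set $W$ at the start of a phase, and let $s$ be the size of its smallest edge. By Lemma~\ref{lem:first}, an edge $e\subseteq W$ with $|e|\le(1+1/k)s$ is first in each ordering with probability at least $n^{-1-1/k}\ge1/(bn)$. So its leader survives the phase with probability at most
\[
\Big(1-\frac1{bn}\Big)^N\le n^{-\ln n}.
\]
Take a union bound over at most $n$ edges and $n$ phases. With probability at least $1-n^{2-\ln n}$, no phase leaves such an edge in $W$. Every edge left after $r\ge1$ phases then has size greater than $(1+1/k)^r\ge2^{r/k}$, so there are at most $\lceil k\log n\rceil$ phases.

\emph{Cost.} A phase takes at most $2k+1$ rounds and $2bkN+1=\O(b^2kn\log^2 n)$ queries. The last line takes $k$ rounds and at most $\sum_{e\in M}bk|e|\le bkn$ queries. Summing gives the stated bounds.
\end{proof}

To make the bounds hold on every run, stop and report failure if an edge remains after $\lceil k\log n\rceil$ phases. This completes the proof of the hypermatching theorem of \citep{BHW22}.

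\paragraph{A sharper count.} The same algorithm does better than we have just shown, because $W$ contains only $m\le n/s$ edges. In a given phase, choose $j\in\{1,\dots,k\}$ with $b^{j-1}\le s\le b^j$. If $|e|\le(1+j/k)s$, then
\[
m^{|e|/s}\le (n/b^{j-1})\cdot n^{j/k}\le bn.
\]
So the argument above applies with the growth factor $1+j/k\ge2^{j/k}$, and each $j$ accounts for at most $1+(k/j)\log b$ phases. Since $k\log b\le2\log n$, there are $\O(\log n\cdot\log(k+1))$ phases in all. For $b=2$, this gives $\O(\log^2 n\log\log n)$ rounds and $\O(n\log^4 n\log\log n)$ queries, with the same failure probability.

\section{Learning Low-Degree Near-Uniform Hypergraphs}

Now let $H$ be $\rho$-near-uniform, with $\Delta\ge2$ and $n\ge16$. As in \citep{BHW22}, the learner is given $\rho$, $d$, and $\Delta$. Note that
\begin{equation}\label{eq:count}
|H|=\sum_{v\in V}\ \sum_{f\in H:\,v\in f}\frac1{|f|}\le\frac{\Delta n}{2},
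\end{equation}
because a vertex lies either in one singleton edge and no other, or in at most $\Delta$ edges of size at least two.

\paragraph{The algorithm.} We analyze \textsc{FindLowDegreeEdges} from \citep{BHW22}. It draws $\lceil(2n)^{\rho\Delta}\ln^2 n\rceil$ independent samples, each of which includes every vertex independently with probability $p=(2n)^{-\rho/d}$. In a single round, it queries each sample $S$ and all the sets $S\setminus\{v\}$. Whenever $Q(S)=1$, it forms the candidate $K(S)=\{v\in S: Q(S\setminus\{v\})=0\}$. It returns the nonempty candidates that are maximal under inclusion.

\paragraph{The analysis.} We start with a special case of the inequality of \citet{Har60}. The original analysis also begins with a correlation bound of this kind.

\begin{lemma}\label{lem:harris}
For any $A_1,\dots,A_r\subseteq V$, a sample $S$ contains none of these sets with probability at least $\prod_i(1-p^{|A_i|})$.
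\end{lemma}

\begin{proof}
Let $D$ be the event that $S$ contains none of $A_1,\dots,A_{r-1}$. Conditioning on $A_r\subseteq S$ amounts to adding $A_r$ to the sample, so $\P(D\mid A_r\subseteq S)\le\P(D)$. Hence $\P(D\text{ and }A_r\not\subseteq S)\ge\P(D)(1-p^{|A_r|})$, and the lemma follows by induction.
\end{proof}

The next lemma takes the place of the two mathematical programs in \citep{BHW22}.

\begin{lemma}\label{lem:isolate}
Let $c=2^{\Delta/2-1}\ge1$. Each edge $e$ is the only edge in a sample with probability at least $c\,(2n)^{-\rho\Delta}$.
\end{lemma}

\begin{proof}
Put $q=n^{-\rho/d}\ge p$. Let $f\ne e$ be an edge that meets $e$, and write $i=|f\cap e|\ge1$ and $j=|f\setminus e|\ge1$. We claim that
\begin{equation}\label{eq:key}
q^i+q^j\le1.
\end{equation}
This is clear if $q\le1/2$. Otherwise $q^{i+j-1}\le2q^{|f|}\le2/n$. Also $q\le n^{-1/n}\le1-2/n$, because $(1-2/n)^n\ge1/16\ge1/n$. Expanding $q(1-q^{i-1})(1-q^{j-1})\ge0$ now gives $q^i+q^j\le q+q^{i+j-1}\le1$, as claimed.

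By \eqref{eq:key}, every edge $f\ne e$ that meets $e$ satisfies $1-p^{|f\setminus e|}\ge q^{|f\cap e|}$, and the exponents $|f\cap e|$ sum to at most $(\Delta-1)d$. Every edge $f$ disjoint from $e$ satisfies $1-p^{|f|}\ge1-\frac1{2n}\ge2^{-1/n}$, and by \eqref{eq:count} there are at most $\Delta n/2$ of these. The event $e\subseteq S$ is independent of $S\setminus e$, so Lemma~\ref{lem:harris}, applied to the sets $f\setminus e$, bounds the desired probability from below by
\[
p^{|e|}\prod_{f\ne e}\big(1-p^{|f\setminus e|}\big)
\ \ge\ p^d\,q^{(\Delta-1)d}\,2^{-\Delta/2}
\ =\ 2^{\rho(\Delta-1)-\Delta/2}\,(2n)^{-\rho\Delta}
\ \ge\ c\,(2n)^{-\rho\Delta}.\qedhere
\]
\end{proof}

\begin{theorem}
Let $H$ be a $\rho$-near-uniform hypergraph with maximum degree $\Delta\ge2$ on $n\ge16$ vertices. Then \textsc{FindLowDegreeEdges} makes $\O((2n)^{\rho\Delta+1}\log^2 n)$ non-adaptive queries and returns $H$ with probability at least $1-2n^{1-\ln n}$.
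\end{theorem}

\begin{proof}
Each sample costs at most $n+1$ queries. The candidate $K(S)$ is the intersection of the edges contained in $S$. Thus every candidate lies inside an edge, and an edge that is alone in some sample is itself a candidate. If every edge is alone in some sample, then the maximal candidates are exactly the edges. By \eqref{eq:count}, there are at most $\Delta n/2\le2cn$ edges. Lemma~\ref{lem:isolate} and a union bound show that the failure probability is at most
\[
2cn\exp(-c\ln^2 n)\le2n^{1-\ln n},
\]
where the inequality holds because $x\exp(-x\ln^2 n)$ is decreasing for $x\ge1$.
\end{proof}

\end{document}
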